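\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\title{Quasi-Continuity and Subgame Perfection:\\ An Exact Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the perfect-information game forms with moves by Nature that guarantee a subgame-perfect equilibrium. The forms are only assumed to be Borel, with compact action sets. Call a form regular if, in every subgame, its action sets are continuous and its transitions are weakly atomically continuous outside an event whose probability is arbitrarily small under all strategy profiles. On a regular form, a pure-strategy equilibrium exists for countably many players and all bounded payoffs that are continuous in the same sense. Every other form, after the insertion of at most six binary moves, carries a two-player game with continuous payoffs and no equilibrium, even in behavioral strategies. The class of payoffs is also maximal.
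\end{abstract}

\section{Introduction}\label{sec:introduction}

In a dynamic game with perfect information, players move one at a time and see everything that has happened. Models of bargaining, investment, and saving across generations have this structure, and they typically combine continuous choices with random shocks. Their analysis presupposes that a subgame-perfect equilibrium exists.

Without shocks, compactness and continuity suffice (Harris, 1985; Hellwig and Leininger, 1987). With shocks, they do not. Harris, Reny, and Robson (1995) give a continuous game with no equilibrium in pure strategies, and Luttmer and Mariotti (2003) give one with no equilibrium at all. He and Sun (2020) restore existence in two settings: continuous games with atomless transitions, and games that are only measurable in the states but have densities with respect to an atomless measure.

The closest work is Chen, He, Sun, and Xu (2026), henceforth CHSX. They prove that a continuous game with finitely many players has a pure-strategy equilibrium if Nature's transitions are continuous in the weak atomic topology of Ethier and Kurtz (1994). They also prove a converse for a single weakly continuous transition whose argument is chosen directly by a player. In a general game, however, that argument is a history determined partly by Nature. Their condition is then not necessary, and their theorem does not reach games that are merely measurable in the states. Which game forms, exactly, guarantee existence?

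We answer this question for all Borel game forms with compact action sets. A map on histories is \emph{quasi-continuous} if, in every subgame, it becomes continuous after the removal of an event that has arbitrarily small probability however the players behave. A form is \emph{regular} if its action sets are quasi-continuous and its transitions are quasi-continuous in the weak atomic topology. Theorem~\ref{thm:existence} gives a pure-strategy subgame-perfect equilibrium on every regular form, for all bounded quasi-continuous payoffs. It contains the existence theorem of CHSX. It also allows atoms that merge, primitives that are discontinuous in the states, and infinitely many players, as in intergenerational models.

Both hypotheses are exact. Theorem~\ref{thm:necessity} shows that every form that is not regular carries a two-player game with continuous payoffs and no equilibrium, once a few binary moves are inserted. These moves affect neither the action sets nor the transitions. Theorem~\ref{thm:payoffs} shows that the class of quasi-continuous payoffs cannot be enlarged.

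The reason is that a discontinuity matters only if the players can aim at it. When chance is likely to keep play away from the discontinuity under every strategy profile, its effect is smoothed out in expectation. Otherwise some player can approach it through a convergent sequence of actions, and suitable payoffs leave that player without a best choice.

The existence proof shows that backward induction preserves upper hemicontinuity outside uniformly unlikely events. We use the backward operator, the payoff bounds, and the treatment of atoms from CHSX. The necessity proof first traces an arbitrary failure of regularity back to a single decision. It then converts the failure into a jump in equilibrium payoffs, using the last two stages of the CHSX counterexample when the failure concerns atoms. Quasi-continuity comes from potential theory; our version is modeled on that of Denis, Hu, and Peng (2011) for families of probability measures.

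Section~\ref{sec:example} gives an example, Section~\ref{sec:model} sets out the model, and Section~\ref{sec:results} states the results. Section~\ref{sec:conclusion} concludes, and the Appendix contains the proofs.

\section{An illustrative example}\label{sec:example}

We modify the example of CHSX so that existence depends only on the order of the first two moves. In these moves, player~1 chooses $x\in[0,1]$ and Nature draws $\xi$ uniformly from $[0,1]$. Put $d=|x-\xi|$. Player~2 then chooses $\Out$, which yields $(0,\frac12)$, or $\In$. Nature draws $s$ from $\frac12\delta_d+\frac12\delta_{-d}$. Finally, player~1 chooses $L$ or $R$, and player~2, having seen this, chooses $l$ or $r$. The payoffs after $\In$ are
\[
\begin{array}{c|cc}
 & l & r\\\hline
L & (-s-d,\ s) & (2-d,\ 0)\\
R & (s-d,\ 2-s) & (-d,\ 2)
\end{array}
\]

Backward induction yields $(-d,2)$ when $s>0$ and $(2-d,0)$ when $s<0$. If $d>0$, entry is therefore worth $(1-d,1)$, and player~2 enters. If $d=0$, then $s=0$. Should player~2 answer $L$ with $r$ with positive probability, player~1 chooses $L$, so player~2 would earn zero and stays out. Should she never do so, player~1 earns zero anyway. Thus player~1's equilibrium payoff is $1-d$ for $d>0$ and zero for $d=0$.

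Suppose that $\xi$ is drawn first. Player~1 wants $x$ as close to $\xi$ as possible without being equal to it, and no equilibrium exists.

Suppose instead that $x$ is chosen first. Then $d>0$ almost surely, and player~1 maximizes $1-\E|x-\xi|=\frac12+x-x^2$ at $x=\frac12$. A pure-strategy equilibrium exists.

The transitions are identical in the two games. In both, two atoms merge at $x=\xi$, so weak atomic continuity fails, even in $x$ alone. What differs is that in the second game the event $\{d<\eps\}$ has probability at most $2\eps$ whatever player~1 does. The second form is regular, and Theorem~\ref{thm:existence} gives an equilibrium for all continuous payoffs on it.

\section{Model}\label{sec:model}

A \emph{game form} specifies Polish spaces $X_0,X_1,\ldots$ and labels each date $t\ge0$ as \emph{strategic} or as a \emph{Nature date}. Write $X^t=X_0\times\cdots\times X_t$ and $\Omega=\prod_tX_t$. Let $H_0=X_0$. At a history $h\in H_t$ there is a nonempty feasible set $D_t(h)\subseteq X_{t+1}$, and
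\[
H_{t+1}=\{(h,x):h\in H_t,\ x\in D_t(h)\}
\]
is a Borel subset of $X^{t+1}$. At strategic dates, $D_t(h)$ is compact.\footnote{This is indispensable, since on a noncompact set some bounded continuous payoff has no maximizer.} At Nature dates, the move is drawn from a Borel transition probability $K_t:H_t\to\cP(X_{t+1})$ with $K_t(h,D_t(h))=1$. No continuity is assumed.

The set of plays is $Z=\{\omega\in\Omega:\omega|_t\in H_t\text{ for all }t\}$. We also write $H_\infty=Z$, and regard sets and functions on $H_k$ as sets and functions on $Z$. A finite horizon corresponds to singleton feasible sets from some date on.

A \emph{game} on the form has a finite or countable set of players $I\subseteq\{1,2,\ldots\}$. It assigns a player to each strategic date and gives each player a bounded Borel payoff $u_i:Z\to\mathbb R$. A behavioral strategy chooses a distribution on $D_t(h)$, as a Borel function of $h$, at each of the player's dates. It is pure if these distributions are degenerate. A profile is a \emph{subgame-perfect equilibrium} (SPE) if no player gains from any behavioral deviation at any history. Let $E_t^n(h)$ be the set of payoff vectors that the first $n$ players receive in pure-strategy SPE of the subgame at $h\in H_t$.

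An \emph{extension} of a form inserts finitely many strategic dates, each with two feasible moves. The inserted moves are observed, but the original feasible sets and transitions do not depend on them.

\section{Results}\label{sec:results}

\paragraph{Regularity.}
For a distribution $\mu$ on a Polish space, put $c(\mu)=\sum_s\mu\{s\}^2$. The \emph{weak atomic topology} is generated by the weak topology and the function $c$. We write $\Rightarrow$ and $\Rightarrow_a$ for convergence in the weak and weak atomic topologies. If $\mu_m\Rightarrow_a\mu$, then for every atom $s$ of $\mu$ there are $s_m\to s$ with $\mu_m\{s_m\}\to\mu\{s\}$ (Ethier and Kurtz, 1994, Lemma~2.5).

Let $\cL(h)\subseteq\cP(\Omega)$ be the set of distributions of play induced from $h$ by behavioral profiles. It depends only on the form. Put
\[
\cp_h(B)=\sup_{P\in\cL(h)}P(B),\qquad \|f\|_h=\sup_{P\in\cL(h)}\E_P|f|.
\]
Let $h\in H_t$ and $t\le k\le\infty$. A Borel map $f$ from $H_k$ to a separable metric space is \emph{quasi-continuous from $h$} if, for every $\eps>0$, there is a Borel set $A\subseteq H_k$ such that
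\[
\cp_h(H_k\setminus A)\le\eps\quad\text{and}\quad f|_A\text{ is continuous}.
\]
It is \emph{quasi-continuous} if this holds for every history $h$ of date at most $k$. The set $A$ may depend on $h$. \emph{Quasi-upper hemicontinuity} of a correspondence is defined in the same way.

A form is \emph{regular} if $D_t$ is quasi-continuous in the Hausdorff metric at every strategic date, and $K_t$ is quasi-continuous in the weak atomic topology at every Nature date.

\begin{theorem}\label{thm:existence}
If the form is regular and the payoffs are quasi-continuous, a pure-strategy SPE exists. Each $E_t^n$ has a Borel graph and nonempty compact values, and is quasi-upper hemicontinuous.
\end{theorem}

Under the hypotheses of CHSX, one can always take $A=H_k$. Their upper hemicontinuity conclusion also follows. To obtain it, start the game with a move that selects a date-$t$ history from a convergent sequence or its limit. Each of these histories can be reached with certainty, so none can be removed.

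The main step concerns the backward operator. Call $F:H_{t+1}\rightrightarrows C=[0,1]^d$ \emph{admissible} if it has a Borel graph and nonempty compact values and is quasi-upper hemicontinuous. At a strategic date, with coordinate $i$ belonging to the mover, put
\begin{equation}\label{eq:backward}
\begin{gathered}
\theta(\eta)=\sup_{x\in D_t(\eta)}\min_{q\in F(\eta,x)}q_i,\\
O_tF(\eta)=\{q:q\in F(\eta,x)\text{ for some }x\in D_t(\eta),\ q_i\ge\theta(\eta)\}.
\end{gathered}
\end{equation}
At a Nature date, $O_tF(\eta)=\int F(\eta,x)K_t(\eta,dx)$ is the set of integrals of Borel selections.

\begin{proposition}\label{prop:backward}
Let the form be regular. If $F$ is admissible, so is $O_tF$. If $F_1\supseteq F_2\supseteq\cdots$ are admissible, so is $F_\infty=\bigcap_NF_N$, and $O_tF_\infty=\bigcap_NO_tF_N$.
\end{proposition}

\paragraph{Necessity.}
A converse has to allow inserted moves, as that of CHSX does. For instance, a weakly continuous form with one strategic date is a decision problem, which has a solution whether or not atoms merge.

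\begin{theorem}\label{thm:necessity}
If the form is not regular, then some extension with at most six inserted dates carries a two-player game with bounded continuous payoffs and no SPE, even in behavioral strategies.
\end{theorem}

In the special case treated by CHSX, their construction uses fewer moves and has equilibria in all proper subgames. Theorem~\ref{thm:necessity} applies to every form, and so gives a characterization.

\begin{corollary}\label{cor:equivalence}
For any game form, the following are equivalent.
\begin{enumerate}
\item[(i)] The form is regular.
\item[(ii)] On every extension, every two-player game with bounded continuous payoffs has an SPE in behavioral strategies.
\item[(iii)] On every extension, every game with bounded quasi-continuous payoffs has a pure-strategy SPE.
\end{enumerate}
\end{corollary}

The bounded quasi-continuous functions are closed under sums, products, and absolute values. The next result shows that no larger class with these properties guarantees existence.

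\begin{theorem}\label{thm:payoffs}
Let the form be regular, and let $u:Z\to[0,1]$ be Borel but not quasi-continuous. Then some extension carries a two-player game with no SPE whose payoffs are $\alpha_i|u-\varphi|+\beta_i$, where $\varphi$ and $\alpha_i$ are bounded and continuous, and $\beta_i$ is bounded and quasi-continuous.
\end{theorem}

\paragraph{Checking regularity.}
For continuous games, regularity reduces to a condition on the expected value of $c$. For games that are measurable in some states, it follows from continuity in the other variables.

\begin{proposition}\label{prop:criteria}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $D_t$ is continuous at strategic dates and $K_t$ is weakly continuous at Nature dates. The form is regular if and only if $P\mapsto\E_P\,c(K_k)$ is continuous on $\cL(h)$ for every $h\in H_t$ and every Nature date $k\ge t$.
\item[(ii)] Fix a set $\mathcal R$ of Nature dates. Write a history as $(y,r)$, where $r$ lists $x_0$ and the states drawn at dates in $\mathcal R$. Suppose that, for each $r$, the following are continuous in $y$: the set $D_t$ at strategic dates; the distribution $K_t$, in the weak atomic topology, at Nature dates outside $\mathcal R$; and $K_t(\cdot,B)$, for every Borel $B$, at dates in $\mathcal R$. Then the form is regular. Moreover, every uniform limit of Borel functions of finite histories that are continuous in $y$ is quasi-continuous.
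\end{enumerate}
\end{proposition}

Part (ii) covers discounted payoffs together with integrably bounded densities that are continuous in the actions. For such payoffs, it removes atomlessness from the measurable perfect-information theorem of He and Sun (2020). It also allows these transitions to be combined with those of CHSX in one game.

\section{Conclusion}\label{sec:conclusion}

A perfect-information game form guarantees subgame-perfect equilibrium, robustly to added binary decisions, exactly when it is regular. Continuity is needed only outside events that the players cannot make likely. Once this condition holds, pure strategies suffice, for countably many players and a maximal class of bounded payoffs. The characterization does not address simultaneous moves.

\appendix
\section{Appendix}

We use the following results. All spaces are Polish.
\begin{enumerate}
\item[(T1)] A Borel subset of a product with $\sigma$-compact sections has a Borel projection and admits a Borel selection (Kechris, 1995, Theorem~18.18). In particular, a correspondence with a Borel graph and nonempty compact values is a Borel map for the Hausdorff metric.
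\item[(T2)] The projection of any Borel set is universally measurable, and a universally measurable selection exists (Kechris, 1995, Theorems~18.1 and 21.10).
\item[(T3)] Let $F(\eta,x)\subseteq C$ have a Borel graph and nonempty compact values, and let $K$ be a Borel transition probability. Then $\int F(\eta,x)K(\eta,dx)$ has a Borel graph and nonempty compact values. There is a Borel map $f(\eta,r,x)\in F(\eta,x)$ with $\int f(\eta,r,x)K(\eta,dx)=r$ for every $r$ in this integral (Mertens, 2003, Section~2).
\item[(T4)] Under an atomless finite measure, a measurable compact-valued correspondence into $C$ and its convex hull have the same integral (Aumann, 1965).
\end{enumerate}

\subsection{Feasible distributions and quasi-continuous functions}

Let $h\in H_t$. A distribution $P$ belongs to $\cL(h)$ if and only if $P(Z)=1$, $\omega|_t=h$ almost surely, and $K_k(\omega|_k)$ is a conditional distribution of $x_{k+1}$ given $\omega|_k$ at each Nature date $k\ge t$. To recover a profile, disintegrate $P$ at strategic dates and correct it on null sets by (T1). The conditions on Nature amount to countably many identities between integrals of bounded Borel functions. Hence $\cL$ has convex values and a Borel graph (compare Strauch, 1966).

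This description has three further consequences. First, for $N\ge t$, the conditional distribution of $P\in\cL(h)$ given $\omega|_N=\eta$ lies in $\cL(\eta)$ almost surely (\emph{conditioning}). Second, replacing these conditional distributions by any Borel selection of $\cL$ gives another member of $\cL(h)$ (\emph{pasting}). Third, deleting inserted moves maps feasible distributions of an extension to feasible distributions of the original form. Extensions of regular forms are therefore regular, and Corollary~\ref{cor:equivalence} follows from Theorems~\ref{thm:existence} and~\ref{thm:necessity}.

Embed each $X_t$ in a compact metric space $\widehat X_t$, and use metrics bounded by one on these spaces and their products. Let $\cG_k$ be a countable uniformly dense set of continuous functions $\widehat X_0\times\cdots\times\widehat X_k\to[0,1]$, and let $\cG_\infty=\bigcup_k\cG_k$. Write $\cL^k(h)$ for the set of date-$k$ marginals of $\cL(h)$, with $\cL^\infty=\cL$.

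Parts (a)--(c) of the next lemma are variants of results in Denis, Hu, and Peng (2011, Section~2). Part (d) is in the spirit of Sch\"al (1975).

\begin{lemma}\label{lem:basic}
Let $h\in H_t$ and $t\le k\le\infty$.
\begin{enumerate}
\item[(a)] Let $\rho_m\Rightarrow\rho$ on a Polish space, and let $g$ be bounded and Borel. Suppose that for each $\eps>0$ the restriction of $g$ to some Borel set $A$ is upper semicontinuous, where $\rho(A)\ge1-\eps$ and $\rho_m(A)\ge1-\eps$ for all $m$. Then $\limsup_m\int g\,d\rho_m\le\int g\,d\rho$. In particular, $P\mapsto\E_Pf$ is continuous on $\cL(h)$ if $f$ is bounded and quasi-continuous from $h$.
\item[(b)] A Borel function $f:H_k\to\mathbb R$ is quasi-continuous from $h$ if, for each $\eps>0$, it is within $\eps$ of a continuous function on some Borel set $A$ with $\cp_h(H_k\setminus A)\le\eps$. In particular, quasi-continuity from $h$ is preserved by $\|\cdot\|_h$-limits.
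\item[(c)] If $\cL^k(h)$ is compact and $f:H_k\to[0,1]$ is quasi-continuous from $h$, then $\inf_{\varphi\in\cG_k}\|f-\varphi\|_h=0$.
\item[(d)] Suppose that, for $t\le j<k$, $D_j$ is quasi-continuous from $h$ at strategic dates, and $K_j$ is quasi-continuous from $h$ in the weak topology at Nature dates. Then $\cL^k(h)$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g:A\to[0,1]$, define on the ambient space
\[
g_n^+(y)=\max\Bigl\{0,\ \sup_{y'\in A}[g(y')-n\dist(y,y')]\Bigr\}.
\]
These functions are Lipschitz and decrease in $n$. They converge to $g$ on $A$ if $g$ is upper semicontinuous there.

(a) We may assume that $0\le g\le1$. The function $\inf_ng_n^+$ is upper semicontinuous and equals $g$ on $A$. The Portmanteau theorem gives the inequality up to $2\eps$.

(b) Intersect the sets corresponding to $\eps2^{-j}$, $j\ge1$. On the intersection, $f$ is a uniform limit of continuous functions. The last assertion follows from Markov's inequality.

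(c) Let $f$ be continuous on $A$, with $\cp_h(H_k\setminus A)\le\eps$. Put $f_n^-=1-(1-f)_n^+$, so that $f_n^-\le f\le f_n^+$ on $A$. The continuous functions $P\mapsto\E_P(f_n^+-f_n^-)_+$ decrease to a limit of at most $\eps$. By compactness, one of them is below $2\eps$ on all of $\cL^k(h)$. Then $\|f-f_n^+\|_h\le3\eps$. Being Lipschitz, $f_n^+$ is a uniform limit of members of $\cG_k$.

(d) The set $\cL^t(h)$ is a singleton. Suppose that $\cL^j(h)$ is compact, and take $\rho_m\in\cL^{j+1}(h)$. Along a subsequence, their date-$j$ marginals $\pi_m$ converge to some $\pi\in\cL^j(h)$. By (a), the distributions of $D_j$, or of $K_j$, under $\pi_m$ converge weakly and are therefore tight. A compact family of compact sets has a compact union, and a compact family of distributions is tight. Hence $(\rho_m)$ is tight. Let $\rho$ be a limit point.

At a strategic date, (a) applied to $-\dist(x,D_j(\eta))$ and to $\dist(x,D_j(\eta))$ gives $\rho(H_{j+1})=1$. At a Nature date, (a) gives
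\[
\int\varphi(\eta)\psi(x)\,d\rho=\int\varphi(\eta)\int\psi(x)K_j(\eta,dx)\,\pi(d\eta)
\]
for all bounded continuous $\varphi$ and $\psi$. In both cases $\rho\in\cL^{j+1}(h)$. For $k=\infty$, take a diagonal subsequence and use the description of $\cL(h)$ above.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:backward}}

For compact-valued correspondences into $C$, upper hemicontinuity on $A$ means that the graph over $A$ is closed in $A\times C$. The following lemma isolates the argument about atoms in Proposition~1 of CHSX.

\begin{lemma}\label{lem:atoms}
Let $\mu_m\Rightarrow_a\mu$ on a Polish space $S$, and let $g_m:S\to C$ be Borel. Suppose that the distribution $\gamma_m$ of $(s,g_m(s))$ under $\mu_m$ converges weakly to $\gamma$. If $F:S\rightrightarrows C$ has nonempty compact values and a Borel graph, and $\gamma(\Gr F)=1$, then $\lim_m\int g_m\,d\mu_m\in\int F\,d\mu$.
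\end{lemma}

\begin{proof}
The limit equals $\int q\,d\gamma$. Write $\gamma=\mu(ds)\kappa_s(dq)$, so that $\kappa_s(F(s))=1$ almost surely. If $\mu\{s\}=p>0$, take $s_m\to s$ with $\mu_m\{s_m\}\to p$, and a subsequence along which $g_m(s_m)\to q$. The Portmanteau theorem, applied to closed balls around $(s,q)$, gives $\gamma\{(s,q)\}\ge p$. Thus $\kappa_s=\delta_q$ and $q\in F(s)$. On the atomless part of $\mu$, the mean of $\kappa_s$ lies in the convex hull of $F(s)$, so (T4) gives a selection of $F$ with the same integral. Combine the two selections, and correct the result on a null set by (T1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:backward}]
\emph{Strategic dates.} From $\eta\in H_t$, each successor can be reached with probability one. Quasi-upper hemicontinuity from $\eta$ therefore makes the graph of $F(\eta,\cdot)$ over $D_t(\eta)$ compact. By (T1), the function $\underline q(\eta,x)=\min_{q\in F(\eta,x)}q_i$ is Borel. It is lower semicontinuous in $x$, so $\{\underline q>\alpha\}$ has $\sigma$-compact sections. Its projection is $\{\theta>\alpha\}$, and hence $\theta$ is Borel. The set
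\[
G(\eta)=\{(x,q):x\in D_t(\eta),\ q\in F(\eta,x),\ q_i\ge\theta(\eta)\}
\]
is compact, and it contains any pair that maximizes $q_i$ over the graph of $F(\eta,\cdot)$. Since $G$ has a Borel graph, (T1) shows that $O_tF$ has a Borel graph and nonempty compact values.

Fix a history $h$ of date at most $t$, and $\eps>0$. Let $F$ be upper hemicontinuous on $A\subseteq H_{t+1}$ and $D_t$ continuous on $A'\subseteq H_t$, where both complements have $\cp_h$ at most $\eps$. Let $B_0$ consist of those $\eta\in H_t$ with a successor outside $A$. Given $P\in\cL(h)$, (T2) provides a Borel choice at date $t$ that leaves $A$ at $P$-almost every $\eta\in B_0$. Using this choice after the first $t$ stages of $P$ shows that $P(B_0)\le\eps$.

Put $B=A'\setminus B_0$. Suppose that $\eta_m\to\eta$ in $B$, that $(x_m,q_m)\in G(\eta_m)$, and that $q_m\to q$. Along a subsequence, $x_m\to x\in D_t(\eta)$, and so $q\in F(\eta,x)$. Any $x'\in D_t(\eta)$ is a limit of moves $x'_m\in D_t(\eta_m)$, and
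\[
q_i\ge\liminf_m\underline q(\eta_m,x'_m)\ge\underline q(\eta,x').
\]
Thus $q\in O_tF(\eta)$, and $O_tF$ is upper hemicontinuous on $B$.

To obtain a Borel set, let $\Gamma$ be the closure in $X^t\times C$ of the graph of $O_tF$ over $B$. Put $B'=\{\eta\in H_t:\Gamma(\eta)=O_tF(\eta)\}$. Its complement in $H_t$ is the projection of a Borel set with $\sigma$-compact sections, so $B'$ is Borel. The correspondence $O_tF$ is upper hemicontinuous on $B'$. Since $B'\supseteq B$, we have $\cp_h(H_t\setminus B')\le2\eps$.

\emph{Nature dates.} Extend $F$ by $\{0\}$ outside $H_{t+1}$. By (T3), only quasi-upper hemicontinuity needs proof. Fix $h$ and $\eps$. For $j\ge1$, let $F$ be upper hemicontinuous on $A_j$, with $\cp_h(H_{t+1}\setminus A_j)\le\eps4^{-j}$. Let $K_t$ be weakly atomically continuous on $A'$, with $\cp_h(H_t\setminus A')\le\eps$. Write $A_j(\eta)$ for the section of $A_j$ at $\eta$, and put
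\[
B=\{\eta\in A':K_t(\eta,A_j(\eta))\ge1-2^{-j}\text{ for all }j\}.
\]
Markov's inequality gives $\cp_h(H_t\setminus B)\le2\eps$.

Suppose that $\eta_m\to\eta$ in $B$ and $r_m=\int g_m\,dK_t(\eta_m)\to r$, where $g_m$ selects from $F(\eta_m,\cdot)$. The distributions $\gamma_m$ of $(x,g_m(x))$ are tight, so we may assume that $\gamma_m\Rightarrow\gamma$. The indicator of $\Gr F$ is upper semicontinuous on $A_j\times C$. This set has probability at least $1-2^{-j}$ under each $\delta_{\eta_m}\otimes\gamma_m$ and under $\delta_\eta\otimes\gamma$. Lemma~\ref{lem:basic}(a) gives $\gamma(\Gr F(\eta,\cdot))=1$, and Lemma~\ref{lem:atoms} gives $r\in O_tF(\eta)$.

\emph{Decreasing intersections.} Countable subadditivity of $\cp_h$ shows that $F_\infty$ is admissible. Since $O_t$ is monotone, it suffices to show that each $r\in\bigcap_NO_tF_N(\eta)$ belongs to $O_tF_\infty(\eta)$.

At a strategic date, take $x_N$ with $r\in F_N(\eta,x_N)$. Any limit point $x$ satisfies $r\in F_N(\eta,x)$ for all $N$. For each $x'$, the minima of $q_i$ over $F_N(\eta,x')$ are at most $r_i$ and increase to the minimum over $F_\infty(\eta,x')$. Hence $r\in O_tF_\infty(\eta)$.

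At a Nature date, write $r=\int g_N\,dK_t(\eta)$ with $g_N$ a selection of $F_N(\eta,\cdot)$. Let $\gamma$ be a limit point of the distributions of $(x,g_N(x))$. Each $F_k$ is quasi-upper hemicontinuous from $\eta$, so Lemma~\ref{lem:basic}(a) gives $\gamma(\Gr F_k(\eta,\cdot))=1$ for every $k$. Apply Lemma~\ref{lem:atoms} to $F_\infty(\eta,\cdot)$ with $\mu_m=K_t(\eta)$.
\end{proof}

We record the case $d=1$ and $F=\{f\}$. If $f$ is bounded and quasi-continuous on $H_{t+1}$, then
\begin{equation}\label{eq:bellman}
T_tf(\eta)=\begin{cases}\sup_{x\in D_t(\eta)}f(\eta,x)&\text{at strategic dates},\\[2pt] \int f(\eta,x)K_t(\eta,dx)&\text{at Nature dates}\end{cases}
\end{equation}
is quasi-continuous, and the supremum is attained by a Borel selection.

\subsection{Proof of Theorem~\ref{thm:existence}}

\begin{proof}
Normalize each payoff to take values in $[0,1]$.

\emph{Payoff bounds.} For a quasi-continuous $v:Z\to[0,1]$ and $\eta\in H_k$, put
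\[
b_k^v(\eta)=\max_{P\in\cL(\eta)}\E_Pv,\qquad \ell_k^v(\eta)=\min_{P\in\cL(\eta)}\E_Pv=1-b_k^{1-v}(\eta).
\]
The extrema exist by Lemma~\ref{lem:basic}(a,d). The sets $\{P\in\cL(\eta):\E_Pv\ge\alpha\}$ are compact, so (T1) shows that $b_k^v$ is Borel and has a Borel maximizer. Conditioning and pasting give $b_k^v=T_kb_{k+1}^v$.

Fix $h\in H_t$ and $\eps>0$. By Lemma~\ref{lem:basic}(c), some $\varphi\in\cG_{N_0}$ satisfies $\|v-\varphi\|_h\le\eps$. We have $b_k^\varphi=\varphi$ for $k\ge N_0$, so \eqref{eq:bellman} makes every $b_k^\varphi$ quasi-continuous. Let $P_\eta$ be the maximizer for $v$ where $b_k^v(\eta)\ge b_k^\varphi(\eta)$, and the maximizer for $\varphi$ elsewhere. Then $|b_k^v-b_k^\varphi|(\eta)\le\E_{P_\eta}|v-\varphi|$. Pasting gives $\|b_k^v-b_k^\varphi\|_h\le\eps$ for all $k\ge t$. By Lemma~\ref{lem:basic}(b), $b_k^v$ and $\ell_k^v$ are quasi-continuous. Taking $k\ge N_0$, we also obtain
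\begin{equation}\label{eq:tail}
\|b_N^v-v\|_h\to0,\qquad\|\ell_N^v-v\|_h\to0.
\end{equation}

\emph{Payoff correspondences.} Fix $n$. Let $J_t$ consist of the first $n$ players and all players who move at dates up to $t$. Tracking only these players keeps the payoff space finite-dimensional. Let $\pr_t$ be the projection from $\mathbb R^{J_{t+1}}$ to $\mathbb R^{J_t}$. It preserves admissibility and commutes with decreasing intersections of compact sets.

The correspondences $R_t=\prod_{i\in J_t}[\ell_t^{u_i},b_t^{u_i}]$ are admissible. The recursions for the bounds give $\pr_tO_tR_{t+1}\subseteq R_t$. Put $Q_N^N=R_N$ and $Q_t^N=\pr_tO_tQ_{t+1}^N$ for $t<N$. These sets decrease in $N$. By Proposition~\ref{prop:backward}, $Q_t=\bigcap_{N\ge t}Q_t^N$ is admissible, and
\[
Q_t\subseteq R_t,\qquad Q_t=\pr_tO_tQ_{t+1}.
\]

\emph{Forward induction.} Start from a Borel selection $v_0$ of $Q_0$. Given a Borel selection $v_k$ of $Q_k$, use (T1) to choose a Borel selection $\tilde v_k$ of $O_kQ_{k+1}$ with $\pr_k\tilde v_k=v_k$.

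At a Nature date, (T3) gives a Borel selection $v_{k+1}$ of $Q_{k+1}$ with $\int v_{k+1}(\eta,x)K_k(\eta,dx)=\tilde v_k(\eta)$.

At a date of player $i$, choose a Borel move $\sigma_k(\eta)$ with $\tilde v_k(\eta)\in Q_{k+1}(\eta,\sigma_k(\eta))$, and set $v_{k+1}(\eta,\sigma_k(\eta))=\tilde v_k(\eta)$. After any other move $x$, let $v_{k+1}(\eta,x)$ be a Borel selection of the minimizers of $q_i$ in $Q_{k+1}(\eta,x)$. By \eqref{eq:backward}, $v_{k+1,i}(\eta,x)\le v_{k,i}(\eta)$ for every feasible $x$.

\emph{Verification.} Let $h\in H_t$ and $i\in J_t$. From $h$, the process $(v_{k,i})_{k\ge t}$ is a martingale under $\sigma$ and a supermartingale under any deviation by $i$. Since $v_N\in R_N$, \eqref{eq:tail} gives $\|v_{N,i}-u_i\|_h\to0$. Hence $\sigma$ pays $v_{t,i}(h)$, and no deviation pays more. If $i\notin J_t$, then $i$ either never moves or first moves at some date $k>t$. In the latter case she cannot affect the date-$k$ history, and her strategy is optimal at each such history. Thus $\sigma$ is an SPE.

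Starting the construction at date $t$, from a selection with a prescribed value at $h$, realizes any point of $Q_t(h)$. Conversely, the continuation payoffs of a pure-strategy SPE are Borel and lie in $R_N$ at date $N$. At strategic dates they satisfy the inequality in \eqref{eq:backward}, because the mover could choose any other $x$. Backward induction places them in $Q_t^N$ for every $N$. Therefore $E_t^n$ is the projection of $Q_t$ on the first $n$ players, and it is admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:necessity}}

We first reduce regularity to the quasi-continuity of countably many real functions. Let $S=X_{k+1}$, and let $\cG$ be a countable dense set of continuous functions $\widehat X_{k+1}\to[0,1]$. The maps $D\mapsto\max_Dg$ and $\mu\mapsto\int g\,d\mu$, for $g\in\cG$, generate the Hausdorff and weak topologies, respectively. Indeed, they separate points of the corresponding compact spaces over $\widehat X_{k+1}$, of which the spaces over $S$ are topological subspaces.

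For a finite measure $\nu$ on $S$, define its \emph{best split} by
\[
\spl(\nu)=\sup_{B\text{ Borel}}\min\{\nu(B),\nu(S\setminus B)\}.
\]
Enumerate as $(U_n,V_n)$ all pairs of disjoint finite unions of sets from a countable base. By inner regularity,
\begin{equation}\label{eq:split}
\spl(\nu)=\sup_n\min\{\nu(U_n),\nu(V_n)\}.
\end{equation}
In particular, $\spl$ is weakly lower semicontinuous. Write $g\mu$ for the measure with density $g$ with respect to $\mu$.

\begin{lemma}\label{lem:split}
If $\mu_m\Rightarrow\mu$ and $\spl(g\mu_m)\to\spl(g\mu)$ for all $g\in\cG$, then $\mu_m\Rightarrow_a\mu$.
\end{lemma}

\begin{proof}
Since $|\spl(g\mu)-\spl(g'\mu)|\le\sup|g-g'|$, the convergence holds for all continuous $g:\widehat X_{k+1}\to[0,1]$. Let $\mu\{s\}=p>0$ and $0<\delta<p/7$. Choose such a $g$, vanishing outside the $\delta$-ball around $s$, with $g(s)=1$ and $\int g\,d\mu\le p+\delta$. Then $\spl(g\mu)\le\delta$. For large $m$, the measure $\nu=g\mu_m$ satisfies $\spl(\nu)<2\delta$ and $\nu(S)>p-\delta>6\delta$.

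Call a Borel set large if its complement has $\nu$-measure below $2\delta$. For each Borel set, either it or its complement is large. The intersection of two large sets has measure above $2\delta$, so it is large. For each member of a countable base, choose the set or its complement, whichever is large. The intersection of the chosen sets has at most one point and has measure at least $\nu(S)-2\delta$. Thus $\mu_m$ has an atom within $\delta$ of $s$ with mass at least $p-3\delta$.

Applying this to finitely many atoms and letting $\delta\to0$ gives $\liminf c(\mu_m)\ge c(\mu)$. The reverse inequality holds because $c(\mu)$ is the $\mu\otimes\mu$-measure of the closed diagonal.
\end{proof}

The next lemma traces a failure of quasi-continuity to one decision.

\begin{lemma}\label{lem:local}
Let $k<\infty$, and suppose that $\cL^k(\eta)$ is compact for every history $\eta$ of date at most $k$. Let $f:H_k\to[0,1]$ be Borel but not quasi-continuous. Then there are a strategic date $t<k$, a history $h\in H_t$, distinct moves $a,a_1,a_2,\ldots\in D_t(h)$ with $a_m\to a$, distributions $P_m\in\cL(h,a_m)$, a number $\eps\in(0,1)$, and a continuous $\varphi:X^k\to[0,1]$ such that
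\begin{equation}\label{eq:jump}
\|f-\varphi\|_{(h,a)}\le\delta:=\eps^2/100,\qquad \E_{P_m}|f-\varphi|\ge\eps\quad\text{for all }m.
\end{equation}
\end{lemma}

\begin{proof}
Choose $h\in H_t$ from which $f$ is not quasi-continuous, with $t$ maximal. Then $t<k$. By Lemma~\ref{lem:basic}(c), $\inf_{\varphi\in\cG_k}\|f-\varphi\|_{(h,x)}=0$ for each $x\in D_t(h)$.

Suppose that $t$ is a Nature date, and fix $\eps>0$. By (T2), each function $x\mapsto\|f-\varphi\|_{(h,x)}$ is universally measurable. Hence there are finitely many disjoint compact sets $S_j\subseteq D_t(h)$, of total $K_t(h)$-measure at least $1-\eps$, and $\varphi_j\in\cG_k$ with $\|f-\varphi_j\|_{(h,x)}\le\eps^2$ on $S_j$. The function equal to $\varphi_j$ on $\{x_{t+1}\in S_j\}$ is continuous on the union of these sets. By conditioning and Markov's inequality, it is within $\eps$ of $f$ outside a set with $\cp_h$ at most $2\eps$. Lemma~\ref{lem:basic}(b) now contradicts the choice of $h$. So $t$ is strategic.

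Suppose next that, for every $\eps\in(0,1)$ and $a\in D_t(h)$, some $\varphi_a\in\cG_k$ satisfies $\|f-\varphi_a\|_{(h,x)}\le\eps$ for all feasible $x$ near $a$. Combining finitely many $\varphi_a$ by a partition of unity in $x\in D_t(h)$ gives a function that is continuous on the histories following $h$ and is within $\eps$ of $f$ in $\|\cdot\|_h$. This again contradicts Lemma~\ref{lem:basic}(b).

There are therefore $\eps$ and $a$ such that, for every $\varphi\in\cG_k$, every neighborhood of $a$ contains a feasible $x$ with $\|f-\varphi\|_{(h,x)}>\eps$. Choose $\varphi$ with $\|f-\varphi\|_{(h,a)}\le\delta$. These moves $x$ then differ from $a$, and they supply $a_m$ and $P_m$.
\end{proof}

Two binary moves turn a jump in equilibrium payoffs into nonexistence.

\begin{lemma}\label{lem:gates}
Let $t,h,a,a_m,\eps$ be as in Lemma~\ref{lem:local}. Let $\Gamma$ be a two-player game on an extension whose inserted dates follow date $t$, with player~1 moving at $t$. Suppose that every SPE of the subgame at $(h,a)$ pays player~1 less than $\eps/4$, and every SPE of each subgame at $(h,a_m)$ pays player~1 more than $\eps/4$. Then two more inserted dates produce a game with no SPE. Depending on the two new moves, its payoffs are either those of $\Gamma$ or bounded continuous functions.
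\end{lemma}

\begin{proof}
Let $M\ge1$ bound the absolute values of the payoffs of $\Gamma$. Immediately after the move $x$ at date $t$, player~2 and then player~1 choose between $\In$ and $\Out$. If player~2 chooses $\Out$, the payoffs are $(M+2-\dist(x,a),\,M+1)$. If only player~1 chooses $\Out$, they are $(\eps/4,\,M+2)$. Otherwise they are those of $\Gamma$.

Suppose that an SPE exists. After $(h,a)$ and entry by player~2, player~1 chooses $\Out$. Player~2 therefore enters, and player~1 receives $\eps/4$. After $(h,a_m)$ and entry, player~1 chooses $\In$, which leaves player~2 at most $M$. Player~2 therefore chooses $\Out$, and player~1 receives $M+2-\dist(a_m,a)$. Every $x\ne a$ gives player~1 less than $M+2$. Thus at $h$ he can approach $M+2$, but no pure or mixed move attains it, a contradiction.
\end{proof}

\begin{lemma}\label{lem:value}
Assume the compactness hypothesis of Lemma~\ref{lem:local}. Let $v:Z\to[0,1]$ be Borel, and suppose that $f(\eta)=\sup_{P\in\cL(\eta)}\E_Pv$ is Borel but not quasi-continuous on $H_k$. Then an extension with three inserted dates carries a two-player game with no SPE whose payoffs are $\alpha_iv+\beta_i$, with $\alpha_i$ and $\beta_i$ bounded and continuous.
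\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local}. Along a subsequence, there is a sign $\kappa\in\{-1,1\}$ with $\E_{P_m}(\kappa(f-\varphi))_+\ge\eps/2$. Give player~1 all strategic dates before $k$, and player~2 all the others. Just before the move at date $k$, let player~1 choose between $\Out$, with payoffs $(0,0)$, and $\In$, with payoffs $(\kappa(v-\varphi),v)$.

After $\eta\in H_k$ and $\In$, player~2's optimality makes the expectation of $v$ equal to $f(\eta)$. Player~1's equilibrium payoff at $\eta$ is therefore $(\kappa(f-\varphi))_+$. As he makes all earlier strategic moves, his payoff at $(h,x)$ is the supremum of its expectation over $\cL(h,x)$. This is at most $\delta$ for $x=a$ and at least $\eps/2$ for $x=a_m$. Lemma~\ref{lem:gates} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
Let $k$ be the first date at which regularity fails. Lemma~\ref{lem:basic}(d) gives the compactness hypothesis of Lemma~\ref{lem:local}. Note that countably many functions that are quasi-continuous from $h$ are continuous on a common set whose complement has arbitrarily small $\cp_h$.

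Suppose that $k$ is strategic, or that $K_k$ is not quasi-continuous even in the weak topology. Then for some $g\in\cG$, the function $\max_{D_k(\eta)}g$ or $\int g\,dK_k(\eta)$ is not quasi-continuous. Lemma~\ref{lem:value} with $v=g(x_{k+1})$ completes the proof.

In the remaining case, $K_k$ is quasi-continuous in the weak topology. By Lemma~\ref{lem:split}, there is $g\in\cG$ such that
\[
f(\eta)=\spl(\nu_\eta),\qquad\text{where }\nu_\eta=gK_k(\eta),
\]
is not quasi-continuous. Apply Lemma~\ref{lem:local} to $f$.

\medskip
Step 1. We determine the direction of the jump. Along a subsequence, the date-$k$ marginals of $P_m$ converge in $\cL^k(h)$. The limit is concentrated on $\{x_{t+1}=a\}$, so it belongs to $\cL^k(h,a)$. The function $(\varphi-f)_+$ is upper semicontinuous on any set where $K_k$ is weakly continuous. Lemma~\ref{lem:basic}(a) and \eqref{eq:jump} give $\limsup_m\E_{P_m}(\varphi-f)_+\le\delta$. After discarding finitely many terms,
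\begin{equation}\label{eq:up}
\E_{P_m}(f-\varphi)_+\ge\eps-2\delta.
\end{equation}

\medskip
Step 2. We construct a continuous function whose sign splits $\nu_\eta$ almost optimally. By \eqref{eq:split}, there is a first index $n(\eta)$ with $\min\{\nu_\eta(U_n),\nu_\eta(V_n)\}>f(\eta)-\delta$, and it is Borel in $\eta$. For each $m$, choose finitely many compact sets
\[
B_{m,n}\subseteq\{\eta\in H_k:\eta|_{t+1}=(h,a_m),\ n(\eta)=n\}
\]
of total $P_m$-measure at least $1-\delta$. Let $z_n:S\to[-1,1]$ be continuous, negative on $U_n$, and positive on $V_n$.

Set $z(\eta,s)=z_n(s)/m$ on $B_{m,n}\times S$, and $z=0$ on $\{x_{t+1}=a\}$. Since the $a_m$ are distinct and converge to $a$, the union of these disjoint sets is closed and $z$ is continuous on it. Extend $z$ by Tietze's theorem to a continuous function $X^k\times S\to[-1,1]$. Then
\begin{equation}\label{eq:sign}
\E_{P_m}\bigl[f(\eta)-\min\{\nu_\eta(z(\eta,\cdot)<0),\ \nu_\eta(z(\eta,\cdot)>0)\}\bigr]\le2\delta.
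\end{equation}

\medskip
Step 3. Give all original strategic dates to player~1. Just before Nature's move at date $k$, player~1 and then player~2 choose between $\In$ and $\Out$. If either chooses $\Out$, both receive zero. Just after Nature draws $s$, player~1 chooses $L$ or $R$, and then player~2 chooses $l$ or $r$. If both entered, each pays the fee $\tau(\eta)=\varphi(\eta)+\sqrt\delta$ and receives the following gross payoffs, adapted from CHSX, where $w=g(s)$ and $z=z(\eta,s)$:
\[
\begin{array}{c|cc}
 & l & r\\\hline
L & (-wz,\ wz) & (w,\ 0)\\
R & (wz,\ w-wz) & (0,\ w)
\end{array}
\]

Fix an SPE of the subgame at $(h,x)$, and let $q(\eta,s)$ be the gross payoff vector after $s$. If $w=0$, then $q=0$. Let $w>0$. If $z>0$, player~2 answers $L$ with $l$ and $R$ with $r$, so $q=(0,w)$. If $z<0$, she answers $L$ with $r$ and $R$ with $l$, so $q=(w,0)$. If $z=0$ and she answers $L$ with $r$ with positive probability, then player~1 chooses $L$ and $q_2=0$. If $z=0$ and she does not, then $q_1=0$. In every case $q\in[0,w]^2$ and $q_1q_2=0$.

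Put $Y(\eta)=\int q(\eta,s)K_k(\eta,ds)$. Splitting $S$ by the set $\{q_1>0\}$ gives the second inequality in
\begin{equation}\label{eq:sandwich}
\min\{\nu_\eta(z<0),\nu_\eta(z>0)\}\le\min\{Y_1(\eta),Y_2(\eta)\}\le f(\eta),
\end{equation}
and the cases $z<0$ and $z>0$ give the first.

Let $W(\eta)$ be player~1's equilibrium payoff at $\eta$, before the entry decisions. He can secure zero. If $\min\{Y_1,Y_2\}>\tau$, player~2 follows his entry, and he receives $Y_1-\tau$. If $f<\tau$, then either $Y_2<\tau$ and player~2 stays out, or $Y_1<\tau$ and entry cannot benefit him. Hence
\[
(\min\{Y_1,Y_2\}-\tau)_+\le W\le\mathbf 1_{\{f\ge\tau\}}.
\]

His payoff at $(h,x)$ is $V(x)=\sup_{P\in\cL(h,x)}\E_PW$. By \eqref{eq:jump} and Markov's inequality, $V(a)\le\sqrt\delta=\eps/10$. By \eqref{eq:up}, \eqref{eq:sign}, and \eqref{eq:sandwich},
\[
V(a_m)\ge\E_{P_m}(f-\varphi)_+-\sqrt\delta-2\delta\ge\eps-4\delta-\sqrt\delta>\eps/2.
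\]
Lemma~\ref{lem:gates} gives a game with no SPE. It has six inserted dates and bounded continuous payoffs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:payoffs}}

\begin{proof}
Suppose that every game of the stated kind has an SPE. We show that $u$ is quasi-continuous. Fix a continuous $\varphi:\Omega\to[0,1]$ and put $v=|u-\varphi|$.

The game in which player~1 makes all moves and receives $v$ has an SPE. Hence $b_k(\eta)=\sup_{P\in\cL(\eta)}\E_Pv$ is Borel and is attained at all histories by one strategy. Conditioning and pasting give $b_k=T_kb_{k+1}$. By Lemma~\ref{lem:value}, each $b_k$ is quasi-continuous.

Fix $h\in H_t$ and put $b_\infty=\limsup_kb_k$. Under each $P\in\cL(h)$, the process $(b_k)_{k\ge t}$ is a bounded supermartingale with $b_k\ge\E_P[v\mid\omega|_k]$. It therefore converges almost surely, and $b_\infty\ge v$ almost surely. For $k\ge t$, put $\Delta_k=b_k-b_{k+1}\ge0$ at strategic dates and $\Delta_k=0$ at Nature dates. Then
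\begin{equation}\label{eq:drift}
\E_Pb_\infty=b_t(h)-\E_P\sum_{k\ge t}\Delta_k\qquad(P\in\cL(h)).
\end{equation}

\medskip
Step 1. We claim that $b_\infty=v$ almost surely under every $P\in\cL(h)$. Suppose that $P(b_\infty>v)>0$. Each mixed move can be written as a Borel function of the history and an independent uniform variable. Conditioning on these variables, we may assume that $P$ is induced by a pure strategy $\sigma$.

By \eqref{eq:drift} and Egorov's theorem, there is a compact set $A\subseteq Z$ with $P(A)>0$ such that all plays in $A$ follow $\sigma$ from $h$ and satisfy $b_\infty>v$, and
\[
e_j:=\sup_A\sum_{k\ge j}\Delta_k\longrightarrow0.
\]
Let $A_k$ be the projection of $A$ on $H_k$. We construct a quasi-continuous perturbation of $v$ under which optimal play must give $A$ positive probability.

Define recursively, for $k\ge t$,
\[
\psi_k=\min\Bigl\{\Delta_k,\ \min_{t\le j\le k}\Bigl(e_j-\sum_{i=j}^{k-1}\psi_i\Bigr)\Bigr\}.
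\]
Induction gives $0\le\psi_k\le\Delta_k$ and $\sum_{k\ge j}\psi_k\le e_j$ everywhere, and $\psi_k=\Delta_k$ on $A$. At strategic dates, put
\[
\begin{gathered}
p_k=2^{-k}\dist(\omega|_{k+1},A_{k+1}),\qquad
m_k(\eta)=\min_{x\in D_k(\eta)}(\Delta_k-\psi_k+p_k)(\eta,x),\\
r_k=\Delta_k-\psi_k+p_k-m_k\ge0.
\end{gathered}
\]
At Nature dates, set $p_k=m_k=r_k=0$. All these functions are quasi-continuous by \eqref{eq:bellman}, and a Borel choice of $x$ makes $r_k=0$. Since some move has $\Delta_k=0$, we have $0\le m_k\le2^{-k}$. Thus
\[
\psi=\sum_{k\ge t}(\Delta_k-r_k)=\sum_{k\ge t}(\psi_k-p_k+m_k)
\]
converges uniformly and is bounded and quasi-continuous.

Consider the game in which player~1 makes all moves and receives $v+\psi$. By \eqref{eq:drift}, every $P'\in\cL(h)$ satisfies
\[
\E_{P'}(v+\psi)\le\E_{P'}(b_\infty+\psi)=b_t(h)-\E_{P'}\sum_{k\ge t}r_k.
\]
If he keeps $r_k=0$ for $k<N$ and then maximizes the expectation of $v$, he receives $b_t(h)+\E\sum_{k\ge N}(\Delta_k-r_k)$, which tends to $b_t(h)$. An equilibrium distribution $P'$ from $h$ must therefore have $v=b_\infty$ and $r_k=0$ for all $k$, almost surely.

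At a strategic history $\eta\in A_k$, the move $\sigma_k(\eta)$ leads into $A_{k+1}$, so $m_k(\eta)=0$. The equality $r_k=0$ then forces $p_k=0$, and hence the move $\sigma_k(\eta)$. By induction, $P'$ and $P$ agree on the Borel subsets of each $A_k$. Since $A$ is compact, it equals $\bigcap_k\{\omega|_k\in A_k\}$. Thus $P'(A)=P(A)>0$, which contradicts $v=b_\infty$ almost surely and proves the claim.

\medskip
Step 2. By the claim, $\E_P|u-\varphi|=\inf_k\E_Pb_k$. This is upper semicontinuous in $P\in\cL(h)$ by Lemma~\ref{lem:basic}(a). It is also affine in $P$ and convex in $\varphi$, and $\cL(h)$ is compact and convex. These are the hypotheses of the minimax theorem of Fan (1953), which gives
\[
\inf_\varphi\|u-\varphi\|_h=\max_{P\in\cL(h)}\inf_\varphi\E_P|u-\varphi|=0.
\]
The last equality holds because continuous functions are dense in $L^1(P)$. By Lemma~\ref{lem:basic}(b), $u$ is quasi-continuous from $h$. As $h$ was arbitrary, this contradicts the hypothesis.
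\end{proof}

\subsection{Proof of Proposition~\ref{prop:criteria}}

\begin{proof}
(i) Necessity follows from Lemma~\ref{lem:basic}(a). For sufficiency, $\cL(h)$ is compact by Lemma~\ref{lem:basic}(d). The function $c(K_k)$ is upper semicontinuous on $H_k$, so it is a decreasing limit of bounded continuous functions $\varphi_n$. If its expectation is continuous on $\cL(h)$, Dini's theorem gives $\|\varphi_n-c(K_k)\|_h\to0$. By Lemma~\ref{lem:basic}(b), $c(K_k)$ is quasi-continuous from $h$. Together with weak continuity, this is regularity.

(ii) At dates in $\mathcal R$, the hypothesis implies weak atomic continuity in $y$, since each atom is matched at its own location. Fix $h\in H_t$. For $k\ge t$, consider the following statement, in which $r$ refers to the date-$k$ history:
\begin{equation}\label{eq:uniform}
\cp_h(r\in B_n)\to0\quad\text{whenever Borel sets }B_n\text{ decrease to }\varnothing.
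\end{equation}

We first show that \eqref{eq:uniform} makes every Borel map $f$ on $H_k$ that is continuous in $y$ quasi-continuous from $h$. The argument is of Scorza-Dragoni type. A uniformly countably additive family of probability measures is uniformly absolutely continuous with respect to some finite measure $\lambda$ (Dunford and Schwartz, 1958, IV.9.1--2). Thus $\cp_h(r\in B)\to0$ as $\lambda(B)\to0$. For $U$ and $V$ in countable bases of the space of $y$ and the target space, put
\[
N_{U,V}=\{r:f(y,r)\notin V\text{ for some }y\in U\text{ with }(y,r)\in H_k\}.
\]
These sets are $\lambda$-measurable by (T2). Lusin's theorem gives a closed set $B$, with complement of arbitrarily small $\lambda$-measure, on which all their indicators are continuous. If $r\in B$ and $f(y,r)\in V$, some $U$ containing $y$ has $r\notin N_{U,V}$, and the same holds for all nearby $r'\in B$. Hence $f$ is continuous on $\{r\in B\}$.

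It remains to prove \eqref{eq:uniform} by induction. It is trivial for $k=t$. Suppose that it holds through date $k$. By the preceding paragraph and Lemma~\ref{lem:basic}(d), $\cL^k(h)$ is compact. If $k\notin\mathcal R$, then $r$ is unchanged at date $k+1$. If $k\in\mathcal R$, the Borel functions
\[
f_n(y,r)=K_k\bigl((y,r),\{s:(r,s)\in B_n\}\bigr)
\]
are continuous in $y$ and decrease to zero. They are quasi-continuous from $h$, so their expectations are continuous on $\cL^k(h)$. Dini's theorem gives $\|f_n\|_h\to0$, which is \eqref{eq:uniform} at date $k+1$. The assertion about uniform limits follows from Lemma~\ref{lem:basic}(b).
\end{proof}

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Aumann, R. J. (1965). Integrals of set-valued functions. \emph{Journal of Mathematical Analysis and Applications} 12, 1--12.

Chen, E., W. He, Y. Sun, and H. Xu (2026). Weak atomic continuity and subgame perfection. arXiv preprint, November 2026.

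Denis, L., M. Hu, and S. Peng (2011). Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths. \emph{Potential Analysis} 34, 139--161.

Dunford, N., and J. T. Schwartz (1958). \emph{Linear Operators, Part I}. Interscience.

Ethier, S. N., and T. G. Kurtz (1994). Convergence to Fleming--Viot processes in the weak atomic topology. \emph{Stochastic Processes and their Applications} 54, 1--27.

Fan, K. (1953). Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39, 42--47.

Harris, C. (1985). Existence and characterization of perfect equilibrium in games of perfect information. \emph{Econometrica} 53, 613--628.

Harris, C., P. Reny, and A. Robson (1995). The existence of subgame-perfect equilibrium in continuous games with almost perfect information: a case for public randomization. \emph{Econometrica} 63, 507--544.

He, W., and Y. Sun (2020). Dynamic games with (almost) perfect information. \emph{Theoretical Economics} 15, 811--859.

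Hellwig, M., and W. Leininger (1987). On the existence of subgame-perfect equilibrium in infinite-action games of perfect information. \emph{Journal of Economic Theory} 43, 55--75.

Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

Luttmer, E. G. J., and T. Mariotti (2003). The existence of subgame-perfect equilibrium in continuous games with almost perfect information: a comment. \emph{Econometrica} 71, 1909--1911.

Mertens, J.-F. (2003). A measurable ``measurable choice'' theorem. In A. Neyman and S. Sorin (eds.), \emph{Stochastic Games and Applications}, 107--130. Kluwer.

Sch\"al, M. (1975). On dynamic programming: compactness of the space of policies. \emph{Stochastic Processes and their Applications} 3, 345--364.

Strauch, R. E. (1966). Negative dynamic programming. \emph{Annals of Mathematical Statistics} 37, 871--890.

\endgroup
\end{document}
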